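\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\Htt}{H\!\to\!\tau^+\tau^-}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ed}{\mathrm{E}_{d}}
\newcommand{\h}{\mathbf{h}}

\begin{document}

\title{Outrunning Higgs Boson Spookiness: Stronger Limits on Finite-Speed Quantum Signaling from \texorpdfstring{$\bm{\tau^+\tau^-}$}{tau-pair} Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If quantum correlations were carried by a signal of finite speed $v_\psi$, they would weaken for $\tau$ pairs that decay almost simultaneously. A recent study of 4462 simulated $\Htt$ events projected 95\% CL exclusions up to $v_\psi\approx2c$ if the correlations fall to the Bell threshold, and $9c$ if they vanish. We find the affected events exactly, for any preferred frame, and construct a test with a closed-form lower bound on its significance. With the same number of events and an analytic model of the same detector, the reach becomes $16c$ and $60c$. It is $9c$ and $30c$ without any vertex information. We also bound the reach of every possible analysis, and find that this sample requires about 750~ab$^{-1}$ in the proposed channel, a thousand times the quoted luminosity. At a tera-$Z$ factory, the statistical reach of our method is $2\times10^3c$ and $10^4c$.
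\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quantum correlations between distant measurements cannot in general be traced to a common cause~\cite{Bell}. One possible explanation is a hidden signal that passes between the measurements at a finite speed $v_\psi>c$ in a preferred frame~\cite{Eberhard}. Photon experiments bound this speed at $10^4c$ and above~\cite{Scarani,Salart,Yin,Cocciaro}, but they involve only electromagnetic processes at low energy.

Colliders reach a very different regime. Entanglement has been reported in top quark pairs~\cite{ATLAS,CMS} and studied for $\tau$ pairs from Higgs and $Z$ decays~\cite{Altakach,MaLi,Fabbrichesi}. Such measurements have no free settings, so they cannot exclude general local hidden variable (LHV) theories~\cite{Abel,Bechtle,Fucci}. They can still test whether correlations depend on the separation of the decays. Refs.~\cite{Qian,Demina} showed that the spacelike fraction of decays equals the parent velocity $\beta$, and Refs.~\cite{Qian,Demina,CMS} used this fraction to adjust entanglement and Bell thresholds for signals at $v_\psi=c$.

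Lee, Lawless and Riggall~\cite{LLR} proposed to test superluminal speeds by reconstructing both $\tau$ decay vertices~\cite{Jeans} in $e^+e^-\to ZH\to\mu^+\mu^-\tau^+\tau^-$ at $\sqrt s=240$~GeV, with $\tau\to\pi\nu$. They measure the Horodecki parameter $m_{12}$~\cite{Horodecki} as a function of the speed needed to connect the decays. With 4462 events, they expect to exclude a drop to $m_{12}\le1$ for $v_\psi\lesssim2c$ and a drop to $m_{12}=0$ for $v_\psi\lesssim9c$, taking the laboratory as the preferred frame. We know of no stronger collider projection.

In this work, we raise these figures to $16c$ and $60c$ for the same number of events. Three facts make this possible:

\begin{itemize}
\item the fraction of pairs that the signal cannot connect is calculable in every frame, so these pairs need not be identified individually;
\item a single angle, fixed by momenta alone, is sensitive to every state with $m_{12}\le1$;
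\item and the decay times can enter as a weight that lowers the variance without changing the signal.
\end{itemize}

Section~\ref{sec:taus} describes the causal structure of the $\tau\tau$ system, and Section~\ref{sec:spin} the spin observable. Section~\ref{sec:results} combines them into a test and gives a ceiling on all other tests. Section~\ref{sec:Z} extends the method to the $Z$ pole, and Section~\ref{sec:discussion} discusses event yields and caveats.

No simulation is used. The bounds are proved within a stated detector model, whose parameters follow from the resolutions of Ref.~\cite{LLR} by linear error propagation. As in that work, uncertainties are statistical. We assume full acceptance and do not model backgrounds, radiation or beam energy spread.

\section{Causal Structure of the $\tau\tau$ System}
\label{sec:taus}

Label the $\tau^-$ and $\tau^+$ by 1 and 2, and let $t_{1,2}$ be their proper decay times in units of the mean lifetime. Write $v=v_\psi/c\ge1$. A pair is \emph{disconnected} if its decays satisfy $\Delta r>v_\psi|\Delta t|$ in the preferred frame. We test the following hypothesis:

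\begin{itemize}
\item $t_1$ and $t_2$ are independent exponential variables, independent of the spins and the production kinematics;
\item connected pairs decay as in the Standard Model (SM);
\item disconnected pairs decay from some other two-qubit state $\rho$, which may depend on the production kinematics but not on $t_{1,2}$.
\end{itemize}

\noindent We take $\rho$ to have the SM single-$\tau$ polarizations. A $\tau$ that has received no signal cannot know when its partner will decay, so it must behave like the first $\tau$ of a connected pair.

Define
\begin{equation}
T=t_1+t_2,\qquad u=(t_1-t_2)/T .
\end{equation}
Since $e^{-t_1-t_2}dt_1dt_2=Te^{-T}dT\,du/2$, the asymmetry $u$ is uniform on $[-1,1]$ and independent of $T$. The first three moments of $T$ are 2, 6 and 24.

In the pair rest frame, the $\tau$s have velocities $\pm\beta\hat{\mathbf k}$ and Lorentz factor $\gamma$. Their decays are separated by the four-vector $\gamma T(u,\beta\hat{\mathbf k})$. Let the preferred frame move with velocity $\mathbf w$ and Lorentz factor $\Gamma$ relative to the pair, and put $w_k=\mathbf w\cdot\hat{\mathbf k}$. The time difference in that frame is $\Gamma\gamma T(u-\beta w_k)$. By invariance of the interval, the pair is disconnected exactly when
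\begin{equation}
\beta^2-u^2>A(u-\beta w_k)^2,\qquad A=(v^2-1)\Gamma^2 .
\end{equation}
Solving the quadratic gives $|u-u_0|<\delta$, where
\begin{equation}
u_0=\frac{A\beta w_k}{1+A},\qquad
\delta=\frac{\beta\sqrt{1+A(1-w_k^2)}}{1+A}.
\label{eq:window}
\end{equation}
This interval lies within $[-\beta,\beta]$, so $\delta$ is also the probability that the pair is disconnected. At $v=1$ we recover $\delta=\beta$~\cite{Qian,Demina}, and at $w=0$ we find $\delta=\beta/v$.

Let $\langle\cdot\rangle$ denote the average over production kinematics. Because $v^2\le1+A\le\Gamma^2v^2$, Eq.~\eqref{eq:window} gives $\beta\sqrt{1-w_k^2}/(\Gamma v)\le\delta\le1/v$. The axis $\hat{\mathbf k}$ is isotropic in Higgs decay, so
\begin{equation}
\langle\delta\rangle\ge\frac{\kappa}{v},\qquad
\kappa=\frac\beta2\left[1-w^2+\sqrt{1-w^2}\,\frac{\arcsin w}{w}\right].
\label{eq:kappa}
\end{equation}
If $w$ varies between events, we use its largest value. For the laboratory frame at 240~GeV, $w=0.3815$ and $\kappa=0.901$. For every frame moving at up to $0.5c$ relative to the laboratory, $w\le0.7403$ and $\kappa\ge0.604$.

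The decay times are measured through the pion impact parameters. Let $\theta_i$ be the pion angle in the $\tau$ rest frame, relative to the $\tau$ flight direction. For $m_\pi^2\ll m_\tau^2$ and a large laboratory boost $\gamma_i$, the flight distance is $\gamma_ic\tau_\tau t_i$ and the opening angle is $\tan(\theta_i/2)/\gamma_i$. The impact parameter is their product,
\begin{equation}
d_i=c\tau_\tau\,t_i\tan(\theta_i/2),\qquad c\tau_\tau=87~\mu\text{m}.
\end{equation}
The typical value of 2.4~$\mu$m quoted in Ref.~\cite{LLR} is smaller than this scale by a factor $\gamma$.

We therefore model the measured times as $\hat t_i=t_i+n_i$. At fixed angles, the errors $n_i$ are symmetric and independent of each other and of $t_{1,2}$, with standard deviations
\begin{equation}
s_i=\epsilon\cot(\theta_i/2),\qquad \epsilon=\sigma(d_0)/c\tau_\tau .
\label{eq:time}
\end{equation}
They need not be Gaussian. Our benchmark is $\epsilon=0.06$, or 5.2~$\mu$m. The International Large Detector (ILD) resolution used in Ref.~\cite{LLR} is better than this for central tracks above 7~GeV, and softer pions have small $\cot(\theta_i/2)$. We also give results for $\epsilon=0.12$ and for an analysis without decay times. The quantities $s_i$, $u_0$ and $\delta$ are treated as known in each event.

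\section{Spin Entanglement Measurement from Pion Momenta}
\label{sec:spin}

Let $\h_i$ be the unit vector with polar angle $\theta_i$ and with the azimuth $\phi_i$ of pion $i$ about $\hat{\mathbf k}$. These are the usual polarimeter vectors after a rotation of the $\tau^+$ spin basis by $\pi$ about $\hat{\mathbf k}$, which affects neither $m_{12}$ nor separability. Relative to the uniform probability measure $d\h$ on the two spheres, an unpolarized state with correlation matrix $C$ has density $p_\rho=1+\h_1\cdot C\h_2$. The SM Higgs state has $C=-\openone$~\cite{Altakach}, so
\begin{equation}
p_{\rm SM}=1-X,\qquad X=\h_1\cdot\h_2 .
\end{equation}

The variable $X$ and its relation to $\operatorname{tr}C$ are well known~\cite{Tornqvist,Afik}. Averaging $p_\rho$ over common rotations shows that $X$ has density
\begin{equation}
\tfrac12(1-VX),\qquad V=-\tfrac13\operatorname{tr}C .
\label{eq:X}
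\end{equation}
If $c_1\ge c_2\ge c_3$ are the singular values of $C$, then $m_{12}=c_1^2+c_2^2$ and
\begin{equation}
V\le\tfrac13(c_1+c_2+c_3)\le\tfrac12(c_1+c_2)\le\sqrt{m_{12}/2}.
\end{equation}
Thus $V\le V_{\max}$, with $V_{\max}=1/\sqrt2$ for $m_{12}\le1$ and $V_{\max}=0$ for $m_{12}=0$. Separable states have $V_{\max}=1/3$, since $|\operatorname{tr}C|\le1$ for product states.

No vertex is needed to measure $X$. Let $(E_i,\mathbf q_i)$ be the pion four-momenta in the Higgs frame, which is known from the $Z$ recoil. Let $E_*$ and $q_*$ be the pion energy and momentum in the $\tau$ frame. The relation $E_i=\gamma(E_*+\beta q_*\cos\theta_i)$ fixes $\theta_i$, and hence the longitudinal momentum $\ell_i=\gamma(q_*\cos\theta_i+\beta E_*)$. Separating $\mathbf q_1\cdot\mathbf q_2$ into transverse and longitudinal parts gives
\begin{equation}
X=\cos\theta_1\cos\theta_2+(\mathbf q_1\cdot\mathbf q_2+\ell_1\ell_2)/q_*^2 .
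\end{equation}

The error on $X$ is dominated by the boost to the Higgs frame. The ILD resolution is about 0.15\% for each muon, whose energy in that frame is about 70~GeV. This gives an error of $7\times10^{-4}$ on each component of the Higgs velocity, and twice that, $\sigma_\alpha\approx1.4$~mrad, on the angle between the pions. The resulting error on $X$ is $|\mathbf q_1\times\mathbf q_2|\sigma_\alpha/q_*^2$, or
\begin{equation*}
\gamma\sigma_\alpha\left|(1+\cos\theta_1)\sin\theta_2\,e^{i\phi_2}+(1\leftrightarrow2)\right| .
\end{equation*}
Its SM root mean square is $2\gamma\sigma_\alpha/\sqrt3\approx0.06$. We model the measured value $\hat X$ with a larger Gaussian error, $\sigma_X=0.1$, independent of the timing errors.

The SM density vanishes at $X=1$, so a small admixture of another state is most visible there. We emphasize this region with
\begin{equation}
g=\tfrac52\left(\hat X+\hat X^2-\sigma_X^2\right).
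\end{equation}
At fixed $X$, its mean is $\frac52X(1+X)$ and its second moment is
\begin{equation*}
G(X)=\tfrac{25}4\left[X^2(1+X)^2+\sigma_X^2(1+2X)^2+2\sigma_X^4\right].
\end{equation*}
Integrating against Eq.~\eqref{eq:X} gives the expectation values
\begin{equation}
\E[g]=\tfrac56(1-V),\quad \E[g^2]=VM_1+(1-V)M_0,
\label{eq:g}
\end{equation}
where
\begin{align*}
M_1&=\tfrac56+\tfrac{25}4(\sigma_X^2+2\sigma_X^4)=0.8971,\\
M_0&=\tfrac{10}3+\tfrac{25}4(\tfrac73\sigma_X^2+2\sigma_X^4)=3.4804 .
\end{align*}

\section{Probing Finite-Speed Signaling in $H\rightarrow\tau\tau$}
\label{sec:results}

The departure from the SM is measured by one number,
\begin{equation}
\eta=\langle\delta(1-V)\rangle\ge\kappa(1-V_{\max})/v .
\label{eq:eta}
\end{equation}
For an observable $Y$ averaged over $N$ events, the expected significance of rejection is
\begin{equation}
\mathcal Z=\sqrt N\,\frac{\E_v[Y]-\E_{\rm SM}[Y]}{\sqrt{\operatorname{Var}_v[Y]}},
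\end{equation}
where the subscript $v$ denotes the hypothesis under test. In the usual Gaussian approximation for a sample mean, a one-sided 95\% CL exclusion requires $\mathcal Z\ge1.645$.

The simplest test takes $Y=g$ and ignores the decay times. The whole sample has average $V=1-\eta$, so Eq.~\eqref{eq:g} gives
\begin{equation}
\mathcal Z\ge\frac{\frac56\sqrt N\,\eta}{\sqrt{0.898+2.59\,\eta}} .
\label{eq:inclusive}
\end{equation}
For $N=4462$ this excludes $\eta\ge0.0292$. The reach is already $9c$ for $m_{12}\le1$ and $30c$ for $m_{12}=0$.

Our main result is that a decay-time weight $W$ improves this bound. For $Y=Wg$, every admissible $\rho$ and $\epsilon\le1$,
\begin{equation}
\boxed{\ \mathcal Z\ge\frac{\frac56\sqrt N\,\eta}{\sqrt{0.898\,\bar Q+5.55\,\eta}}\ }
\label{eq:main}
\end{equation}
where, with $a=25\sqrt5/54\approx1.0352$,
\begin{equation}
\bar Q=\pi a\sqrt{\frac{\epsilon^2(3+w^2)}4+\frac5{12v^2}}+0.6\,\epsilon^2\ln\frac1{0.3\,\epsilon^2}.
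\label{eq:Qbar}
\end{equation}
We construct $W$, bound its moments, and then derive Eq.~\eqref{eq:main}.

Define $\hat T=\hat t_1+\hat t_2$ and
\begin{equation}
\hat\Delta=(1-u_0)\hat t_1-(1+u_0)\hat t_2 .
\end{equation}
These estimate $T$ and $\Delta=T(u-u_0)$, with error variances
\begin{equation*}
s^2=s_1^2+s_2^2,\qquad \sigma^2=(1-u_0)^2s_1^2+(1+u_0)^2s_2^2 .
\end{equation*}
Put $\Sigma^2=\sigma^2+10\delta^2/3$ and $\lambda=(1+s^2/2)^{-1/2}$, and let
\begin{equation}
L=3+\lambda(\hat T-2),\qquad K=\max\Big(0,\,1-\frac{\hat\Delta^2}{5\Sigma^2}\Big).
\end{equation}
The parabolic kernel $K$~\cite{Epanechnikov} selects the window of Eq.~\eqref{eq:window}. The factor $L$ favors long-lived pairs, for which $u$ is better measured. Write $\Ed$ for the average over the true and measured times of disconnected pairs, at fixed angles and kinematics. The weight is
\begin{equation}
W=\begin{cases}LK/\Ed[LK]&\text{if }a\Sigma(1+0.3s^2)<1,\\ 1&\text{otherwise.}\end{cases}
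\label{eq:W}
\end{equation}
Thus $\Ed[W]=1$ at all angles. This prevents the angular dependence of the resolution from distorting the signal.

Consider first the disconnected pairs. Reversing the signs of $u-u_0$, $n_1$ and $n_2$ preserves both their distribution and $K$. The error in $\hat T$ therefore drops out of $\Ed[LK]$, and there we may replace $L$ by $L_0=3+\lambda(T-2)>0$. The moments of $T$ give $\Ed[L_0]=3$ and
\begin{equation*}
\Ed[L_0\hat\Delta^2]=3\sigma^2+\tfrac13\delta^2(18+12\lambda)\le3\Sigma^2 .
\end{equation*}
Since $K\ge1-\hat\Delta^2/5\Sigma^2$, it follows that $\Ed[LK]\ge12/5$. Also $\Ed[L^2K^2]\le\Ed[L^2]=9+\lambda^2(2+s^2)=11$. In both cases of Eq.~\eqref{eq:W}, therefore,
\begin{equation}
1\le R\equiv\Ed[W^2]\le R_0=275/144 .
\label{eq:R}
\end{equation}

Next let $Q$ be the average of $W^2$ over all pairs, again at fixed angles and kinematics. The joint density of $(T,\Delta)$ is $\frac12e^{-T}$ on its support. For each value of the errors, we extend the $\Delta$ integral to the real line and use $\int K^2d\Delta=16\sqrt5\,\Sigma/15$. The remaining integral, averaged over the errors, is
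\begin{equation*}
\E\!\int_0^\infty\! e^{-T}L^2\,dT=(3-\lambda)^2+\lambda^2(1+s^2)=11-6\lambda .
\end{equation*}
This is at most $5(1+0.3s^2)$, because $\lambda\ge1-s^2/4$. Dividing by $(12/5)^2$ gives $Q\le a\Sigma(1+0.3s^2)$ in the first case of Eq.~\eqref{eq:W}. In the second case $Q=1$. For $x,y\ge0$ one has $\min[1,x(1+y)]\le x+y/(1+y)$, and $y/(1+y)$ is subadditive. Hence
\begin{equation}
Q\le a\Sigma+\sum_{i=1,2}\frac{0.3s_i^2}{1+0.3s_i^2}.
\label{eq:Q}
\end{equation}

We now average Eq.~\eqref{eq:Q} over any joint distribution $\mu$ in which each $\h_i$ is isotropic. The variable $y=\cot^2(\theta_i/2)$ has density $(1+y)^{-2}$. With $r=0.3\epsilon^2\le0.3$, each term of the sum has mean
\begin{equation*}
\frac{r\,[\ln(1/r)-1+r]}{(1-r)^2}\le r\ln(1/r).
\end{equation*}
The mean of $\Sigma$ is largest when $\theta_2=\pi-\theta_1$. To see this, write $\Sigma=(4\pi)^{-1/2}\int_0^\infty(1-e^{-x\Sigma^2})x^{-3/2}dx$. The exponential is a product of bounded increasing functions of $\theta_1$ and $\theta_2$. By the rearrangement inequality, its mean is smallest when they are oppositely ordered. With this choice, the Cauchy--Schwarz inequality gives
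\begin{align*}
\int\Sigma\,d\mu&\le\int_0^\pi\! d\theta\,\Big[\epsilon^2(1-u_0)^2\cos^4\tfrac\theta2\\
&\qquad+\epsilon^2(1+u_0)^2\sin^4\tfrac\theta2+\tfrac56\delta^2\sin^2\theta\Big]^{1/2}\\
&\le\pi\sqrt{\tfrac34\epsilon^2(1+u_0^2)+\tfrac5{12}\delta^2}\,.
\end{align*}
Finally, $\langle u_0^2\rangle\le w^2/3$ and $\delta\le1/v$. Concavity of the square root then yields
\begin{equation}
\Big\langle\int Q\,d\mu\Big\rangle\le\bar Q .
\label{eq:avg}
\end{equation}

We can now bound the moments of $Y=Wg$. The two hypotheses differ only for disconnected pairs, where $\Ed[W]=1$. Equation~\eqref{eq:g} therefore gives the exact shift
\begin{equation}
\E_v[Y]-\E_{\rm SM}[Y]=\tfrac56\eta ,
\label{eq:shift}
\end{equation}
and the second moment is
\begin{equation*}
\E_v[Y^2]=\Big\langle\!\int\! GQ\,p_{\rm SM}\,d\h+\delta\!\int\! GR\,(p_\rho-p_{\rm SM})\,d\h\Big\rangle .
\end{equation*}
The measure $Gp_{\rm SM}\,d\h/M_1$ is normalized and rotation invariant. By Eq.~\eqref{eq:avg}, the first term is at most $M_1\bar Q$.

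In the second term, $GR$ is invariant under common rotations about $\hat{\mathbf k}$ and under $\phi_i\to-\phi_i$. Averaging over these operations replaces $p_\rho$ by $(1-f_0-f_1)p_{\rm SM}+f_0p_0+f_1p_1$. Here $p_0$ and $p_1$ are the nonnegative densities with $C=\operatorname{diag}(1,1,-1)$ and $C=\operatorname{diag}(0,0,1)$. The coefficients $f_0,f_1\ge0$ are the populations in $\rho$ of the triplet states with $m=0$ and $|m|=1$. Both densities have $V=-1/3$, so $f_0+f_1=\frac34(1-V)$. By Eqs.~\eqref{eq:g} and \eqref{eq:R}, the second term is at most
\begin{equation*}
\tfrac34\eta\left[\tfrac13R_0(4M_0-M_1)-M_1\right]\le5.55\,\eta .
\end{equation*}
Since the variance is at most the second moment, this proves Eq.~\eqref{eq:main}. The shift and the variance bound depend on $\rho$ only through $\eta$, so the test needs no other knowledge of $\rho$.

\begin{table}[t]
\caption{Expected 95\% CL reach in $v_\psi/c$ for three assumptions about disconnected pairs. Our reaches are lower bounds, rounded down. The preferred frame is the laboratory, except in the row ``all frames,'' which holds for every frame moving at up to $0.5c$ relative to it.}
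\label{tab:reach}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Analysis & $N$ & $m_{12}\le1$ & Separable & $m_{12}=0$\\ \hline
Ref.~\cite{LLR} & 4462 & 2 & -- & 9\\
No decay times & 4462 & 9 & 20 & 30\\
$\epsilon=0.12$ & 4462 & 12 & 29 & 44\\
$\epsilon=0.06$ & 4462 & \textbf{16} & \textbf{39} & \textbf{60}\\
\quad all frames & 4462 & 9 & 25 & 39\\
Ceiling, Eq.~\eqref{eq:ceiling} & 4462 & 145 & 530 & 1040\\ \hline
Ref.~\cite{LLR} & 8924 & 5 & -- & 16\\
$\epsilon=0.06$ & 8924 & 25 & 60 & 90\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:reach} follows by inserting Eq.~\eqref{eq:eta} into Eqs.~\eqref{eq:inclusive} and \eqref{eq:main}, both of which increase with $\eta$. The resulting bounds decrease with $v$, so all lower speeds $v\ge1$ are excluded too. For example, $m_{12}\le1$ at $v=16$ gives $\eta\ge0.01649$, $\bar Q=0.2319$ and $\mathcal Z\ge1.67$. For $m_{12}=0$ at $v=60$, we find $\eta\ge0.01501$, $\bar Q=0.1913$ and $\mathcal Z\ge1.65$.

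The gain does not depend on the statistical convention. Evaluating the variance under the SM removes the $5.55\eta$ term and gives $20c$ and $73c$. Keeping that term and requiring $\mathcal Z\ge1.96$ gives $12c$ and $48c$.

There is also a limit to what any analysis can achieve. The Werner state $C=-V\openone$~\cite{Werner}, with $V=V_{\max}$, belongs to the class under test in each column of Table~\ref{tab:reach}. For this state and a perfect detector, the relative entropy per event of the SM with respect to the hypothesis is $\langle\delta\rangle\mathcal K(V)$, where
\begin{align}
\mathcal K(V)&=\int_{-1}^1\frac{1-X}2\ln\frac{1-X}{1-VX}\,dX\nonumber\\
&=\ln\frac2{1+V}-k+k^2\ln\frac{1+V}{1-V}
\end{align}
and $k=(1-V)/2V$. Its values are 0.02685, 0.09861 and 0.1931 for $V=1/\sqrt2$, $1/3$ and 0.

Suppose a test rejects the hypothesis with probability at most 5\% when it is true, and at least 50\% when the SM is true. The relative entropy of its binary outcome is then at least $\frac12\ln\frac{0.5}{0.05}+\frac12\ln\frac{0.5}{0.95}>0.83$. Relative entropy adds over events and cannot increase under data processing~\cite{Cover}. With $\langle\delta\rangle\le1/v$, this requires
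\begin{equation}
v\le N\mathcal K(V_{\max})/0.83 .
\label{eq:ceiling}
\end{equation}
The same bound holds if $N$ is the mean of a Poisson event count.

\section{Extension to $Z\rightarrow\tau\tau$}
\label{sec:Z}

The weight $W$ also applies to polarized pairs and to imperfect polarimeters. Suppose the measured unit vectors have density
\begin{equation*}
p=1+\mathbf b_1\cdot\h_1+\mathbf b_2\cdot\h_2+D\,\h_1\cdot C\h_2 ,
\end{equation*}
with $|\mathbf b_i|\le P$ and a dilution $D$, and that Eq.~\eqref{eq:time} holds for the measured angles. Let $V_0$ be the SM value of $V$, and take $Y=WX$. As in Eq.~\eqref{eq:shift}, the mean shifts by $\frac13D\langle\delta(V_0-V)\rangle$.

The measure $X^2p\,d\h$ has marginal densities $(1+\mathbf b_i\cdot\h_i)/3$. Adding a nonnegative product measure raises both to the constant $(1+P)/3$, so Eq.~\eqref{eq:avg} bounds the SM second moment by $(1+P)\bar Q/3$. Disconnected pairs add at most $R_0/3v$. Therefore
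\begin{equation}
\mathcal Z\ge\frac{D\sqrt N\,\langle\delta(V_0-V)\rangle}{\sqrt{3\,[(1+P)\bar Q+R_0/v]}} .
\label{eq:general}
\end{equation}

At the $Z$ pole, neglecting $m_\tau$ and photon exchange, local spin axes can be chosen so that $C=-\operatorname{diag}(\chi,\chi,1)$, with~\cite{Bernabeu,Fabbrichesi}
\begin{equation*}
\chi=\frac{\sqrt{1-A_\tau^2}\,\sin^2\Theta}{1+\cos^2\Theta+2A_eA_\tau\cos\Theta}.
\end{equation*}
Here $\Theta$ is the production angle, $A_e=A_\tau\approx0.15$, and the denominator is proportional to the rate. The region $|\cos\Theta|<0.4$ holds 31.6\% of the events and has $\langle V_0\rangle=(1+2\langle\chi\rangle)/3=0.926$ and $P<0.3$. The $6\times10^{12}$ $Z$ bosons planned at FCC-ee~\cite{FCC} give $N=7.5\times10^8$ two-pion events in this region.

For the laboratory frame, $w=u_0=0$ and $\delta=\beta/v$. Reconstruction is harder without a measured production point~\cite{Jeans26}, so we assume the degraded values $\epsilon=0.12$ and $D=0.8$. Then $\bar Q=0.385$ at large $v$, and
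\begin{equation}
\mathcal Z\ge1.78\times10^4\,(0.926-V_{\max})/v .
\end{equation}
The statistical reach is $2.3\times10^3c$ for $m_{12}\le1$ and $1.0\times10^4c$ for $m_{12}=0$. Attaining it requires the SM mean of $Y$ to about $10^{-5}$. We have not shown that systematic errors can be controlled at this level.

\section{Discussion}
\label{sec:discussion}

Table~\ref{tab:reach} compares analyses at equal event counts because we cannot reproduce the luminosity quoted in Ref.~\cite{LLR}. Take $\sigma(ZH)\approx240$~fb, with branching fractions of 3.37\% for $Z\to\mu\mu$, 6.27\% for $H\to\tau\tau$ and 10.82\% for $\tau\to\pi\nu$~\cite{PDG}. Then 0.75~ab$^{-1}$ yields
\begin{equation*}
240\times750\times0.0337\times0.0627\times0.1082^2\approx4.5
\end{equation*}
events, and 4462 events correspond to about 750~ab$^{-1}$. With 4.5 events, Eq.~\eqref{eq:ceiling} allows no expected exclusion for $m_{12}\le1$, and none beyond $1.05c$ for $m_{12}=0$.

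The additional channels suggested in Ref.~\cite{LLR} are thus essential. With all visible $Z$ decays and with $\tau\to\pi\nu$ and $\rho\nu$, the $2.2\times10^6$ $ZH$ events planned at FCC-ee~\cite{FCC} contain $1.4\times10^4$ pairs before selection. Their polarimeters will be less precise than in our benchmark, but the gain survives a sizable dilution. For $Y=X$ the second moment is exactly $1/3$, so $\mathcal Z\ge D\eta\sqrt{N/3}$. With $N=4462$, $D=0.8$ and no decay times, the reach is still $4.9c$ and $16c$.

Because vertices are optional, existing data are also relevant. If disconnected pairs were uncorrelated, the helicity correlation in $Z\to\tau\tau$ would be $1-\beta/v$ for a laboratory-frame signal. A fit of the joint decay spectra for the chirality parameter $\xi_h$, with the $\tau$ polarization left free, would then return $\xi_h^2=1-\beta/v$. Read in this way, the ALEPH result $|\xi_h|=0.992\pm0.011$~\cite{ALEPH} gives $v_\psi\gtrsim19c$ at 95\% CL. This is a recast of a published number, and it does not test the Bell threshold.

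All of these limits assume the standard relation between $\tau$ spin and decay angles, and they treat the decay as the measurement event. They also assume independent decay times, which can be checked directly for $\tau$s. An LHV theory that fixes both decay directions at production remains allowed~\cite{Abel,Bechtle}. The test excludes models in which correlations above a given level need a finite-speed signal between the decays.

\section{Conclusion}
\label{sec:conclusion}

For any signal speed and preferred frame, the disconnected $\tau$ pairs fill a known interval in the decay-time asymmetry. A spin observable weighted toward this interval raises the projected reach of 4462 Higgs decays from $2c$ to $16c$ at the Bell threshold, and from $9c$ to $60c$ for a complete loss of correlation. Collecting such a sample will require more channels than $Z\to\mu\mu$ with $\tau\to\pi\nu$. At the $Z$ pole, the same construction has a statistical reach three orders of magnitude beyond the earlier Higgs projection, which motivates a full detector study.

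\end{document}
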